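\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\two}{\mathbf{2}}

\title[A Short Proof of Ruitenburg's Theorem]{Heyting Algebra Polynomials:\\ A Short Proof of Ruitenburg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruitenburg's Theorem states that the iterates of an intuitionistic formula $A$ in one of its variables eventually repeat with period at most 2: for some $N$, the formulae $A^{N+2}$ and $A^N$ are provably equivalent. We prove it in about a page, using only quotients of Heyting algebras by principal filters. The proof gives $N=n+2$, where $n$ counts the other variables and the implicational subformulae of $A$. A small refinement gives a bound which is attained.
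\end{abstract}

\maketitle

\section{Introduction}

A substitution of formulae for propositional variables is an endomorphism of a free algebra, and one may ask what happens when it is iterated. In classical logic over finitely many variables the algebra is finite, so the iterates must repeat. In the intuitionistic propositional calculus $(IPC)$ the free algebra on one generator is already infinite, and a substitution moving two variables can have infinitely many distinct iterates \cite[\S 8]{GS19}.

Substitutions moving a single variable behave differently. Given a formula $A$, a variable $x$, and possibly other variables, put
\[
A^0:=x,\qquad A^{k+1}:=A(A^k/x).
\]
Ruitenburg's Theorem \cite{R84} asserts that there is $N$ such that
\begin{equation}\label{eq:RT}
\vdash_{IPC} A^{N+2}\leftrightarrow A^N .
\end{equation}
We call the least such $N$ the \emph{index} of $A$. One consequence is that least fixpoints of monotone formulae are definable in $IPC$, being reached from $\bot$ in at most $N$ steps; see \cite{M93,GGS}.

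Two proofs are known to us. Ruitenburg's is syntactic, and has been mechanized by Litak \cite{L24}, who also reports Visser's contribution to it. It bounds the index by $2s+2$, where $s$ is the size of $A$ (see \cite{GGS}). The proof of Ghilardi and Santocanale \cite{GS18,GS19} is semantic. It combines a sheaf duality, bounded bisimulations and a double induction on heights and ranks, and it gives a non-elementary bound.

The proof below owes its plan to Ruitenburg. From \cite{R84} we take the ideas of substituting $\top$ for $x$ in the subformulae of $A$, of assuming $A(\top)$ together with some iterate, of arguing by induction on the number of subformulae which are not yet true, and of recovering the general case at the end.

The simplification comes from changing what is counted. For an implicational subformula $C$, we replace the constant $C(\top)$ by the \emph{test} $z\to C(\top)$, where $z$ is the current iterate. Ruitenburg's central argument is a three-way classification of subformulae, involving an auxiliary variable and two iterations for each step of the induction. With tests it becomes a dichotomy which follows from one identity (Lemma~\ref{lem:dich}), and each step of the induction takes one iteration. No preliminary study of the sequence $A^k(\top)$ is needed. Tests are akin to the ranks of \cite{GS18,GS19}, which also record what a point sees of the part of a model that has already settled, but they need neither models nor bisimulations.

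Section~\ref{sec:setting} fixes the algebraic setting, and Sections~\ref{sec:tests} and~\ref{sec:main} contain the whole proof. The rest is complementary. In Section~\ref{sec:endo} we deduce the formulations by endomorphisms and by sheaves used in \cite{GS19}, in Section~\ref{sec:bounds} we sharpen the bound on the index, and the last section mentions some questions.

\section{The Algebraic Setting}\label{sec:setting}

\subsection{Polynomials and quotients}
Formulae are built from variables and $\top,\bot$ by $\wedge,\vee,\to$. Fix $A$, and call its variables other than $x$ \emph{parameters}. An \emph{interpretation} is a Heyting algebra $H$ together with a value in $H$ for each parameter. If $B$ is a formula in $x$ and the parameters, $B(z)$ denotes its value when $x$ is given the value $z\in H$. For a chosen element $a\in H$ we write
\[
f(z):=A(z),\qquad a_k:=f^k(a)=A^k(a).
\]
To prove \eqref{eq:RT} it suffices to show that $a_{N+2}=a_N$ always holds, since $H$ may be the Lindenbaum algebra and $a$ the class of $x$.

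For $c\in H$, let $H/c$ be the quotient of $H$ by the filter generated by $c$. It identifies $u$ and $v$ exactly when $c\wedge u=c\wedge v$. In particular,
\begin{equation}\label{eq:quot}
u=\top \text{ in } H/c \quad\text{iff}\quad c\leq u \text{ in } H.
\end{equation}
The projection is a homomorphism, so $H/c$ is again an interpretation, and the values of formulae in $H/c$ are the images of their values in $H$. As $z$ and $\top$ are identified in $H/z$, every formula $B$ satisfies
\begin{equation}\label{eq:comp}
z\wedge B(z)=z\wedge B(\top),\qquad\text{and hence}\qquad z\to B(z)=z\to B(\top).
\end{equation}
Beyond the elementary laws of Heyting algebras, \eqref{eq:quot} and \eqref{eq:comp} are all that we use.

\subsection{The case of classical logic}
Let $H=\{\bot,\top\}$. If $f(\top)=\top$, the sequence $(a_k)$ increases and is constant after one step. If $f(\top)=\bot$, then $f$ is constant or swaps the two elements. Either way $f^3=f$. The general proof has the same two halves: Proposition~\ref{prop:climb} bounds the time an increasing sequence takes to reach $\top$, and Lemma~\ref{lem:swap} deals with the swap.

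\section{Tests}\label{sec:tests}

Let $C_1,\dots,C_n$ list the parameters of $A$ and the subformulae of $A$ whose main connective is $\to$. The \emph{tests} at $z\in H$ are the elements
\[
t_i(z):=\begin{cases}
C_i(\top) & \text{if $C_i$ is a parameter,}\\
z\to C_i(\top) & \text{if $C_i$ is an implication.}
\end{cases}
\]
In the first case $t_i(z)$ is just the value of the parameter. Each $t_i$ is order-reversing and commutes with the projections $H\to H/c$.

\begin{lemma}\label{lem:dich}
Let $z\in H$ and $S:=\{u\in H\mid u=\top\text{ or }u\leq z\}$. If all the tests at $z$ belong to $S$, then $f(z)\in S$.
\end{lemma}

\begin{proof}
We show by induction that $B(z)\in S$ for each subformula $B$ of $A$. The set $S$ contains $\top,\bot,z$ and the values of the parameters, and it is closed under $\wedge$ and $\vee$. So let $B$ be $D\to E$, with $D(z),E(z)\in S$. If $D(z)=\top$, then $B(z)=E(z)\in S$. Otherwise $D(z)\leq z$, and by \eqref{eq:comp}
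\[
B(z)=(z\wedge D(z))\to E(z)=z\to B(z)=z\to B(\top).
\]
This is a test at $z$, so it belongs to $S$.
\end{proof}

\begin{proposition}\label{prop:climb}
Suppose that $f(\top)=\top$ and that $a_M=\top$ for some $M$. If $t_i(a_k)\neq\top$ for at most $k$ values of $i$, then $a_{k+1}=\top$. In particular, $a_{n+1}=\top$.
\end{proposition}

\begin{proof}
By \eqref{eq:comp} we have $z\wedge f(z)=z\wedge f(\top)=z$ for all $z$, so $a_0\leq a_1\leq\cdots$. We argue by induction on $k$, for all interpretations at once.

Consider any test $c=t_i(a_k)$ different from $\top$; if there is one, then $k\geq1$. In $H/c$ this test becomes $\top$, so at most $k-1$ of the tests at $a_k$ differ from $\top$ there. The same is true of the tests at $a_{k-1}$, because $t_j(a_k)\leq t_j(a_{k-1})$ for all $j$. The equations $f(\top)=\top$ and $a_M=\top$ still hold in $H/c$. By the induction hypothesis $a_k=\top$ in $H/c$, that is, $c\leq a_k$.

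Thus Lemma~\ref{lem:dich} applies to $z=a_k$, and gives $a_{k+1}=\top$ or $a_{k+1}\leq a_k$. In the second case $a_k$ is a fixpoint of $f$, so again $a_{k+1}=a_{k+M}\geq a_M=\top$.
\end{proof}

\section{Ruitenburg's Theorem}\label{sec:main}

We now drop the assumption $f(\top)=\top$, and put $e:=f(\top)$.

\begin{lemma}\label{lem:swap}
If $e\leq z$, then $f(z)=\top$ iff $f^3(z)=\top$.
\end{lemma}

\begin{proof}
Suppose $f(z)=\top$. By \eqref{eq:comp}, $z=z\wedge f(z)=z\wedge e=e$. Hence $f$ swaps $e$ and $\top$, and $f^3(z)=\top$.

Suppose $f^3(z)=\top$. In $H/e$ we have $z=\top=f(\top)$, so $e\leq f^2(z)$. The previous paragraph, applied to $f^2(z)$, shows that $f$ swaps $e$ and $\top$. By \eqref{eq:comp} for the formula $A^3$,
\[
z=z\wedge f^3(z)=z\wedge f^3(\top)=z\wedge e=e,
\]
and so $f(z)=\top$.
\end{proof}

\begin{theorem}[Ruitenburg's Theorem]\label{thm:main}
In every interpretation $f^{n+4}=f^{n+2}$. Hence $\vdash_{IPC}A^{n+4}\leftrightarrow A^{n+2}$.
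\end{theorem}

\begin{proof}
Suppose first that one of $a_{n+2},a_{n+4}$ is $\top$. Then Proposition~\ref{prop:climb} applies in $H/e$ and yields $e\leq a_{n+1}$. By Lemma~\ref{lem:swap} with $z=a_{n+1}$, both $a_{n+2}$ and $a_{n+4}$ are $\top$.

For arbitrary $H$ and $a$, apply this to $H/a_{n+2}$ and to $H/a_{n+4}$. By \eqref{eq:quot} we get $a_{n+2}\leq a_{n+4}$ and $a_{n+4}\leq a_{n+2}$.
\end{proof}

\section{Endomorphisms and Evaluation Sheaves}\label{sec:endo}

The theorem is stated in \cite{GS19} in two further forms, and we check that both follow. Let $H[x]$ be the coproduct of a Heyting algebra $H$ with the free algebra on $x$, and let $\iota:H\to H[x]$ be the injection.

\begin{corollary}
If $\mu$ is an endomorphism of $H[x]$ with $\mu\circ\iota=\iota$, then $\mu^{N+2}=\mu^N$ for some $N\geq1$. In particular, this holds for any endomorphism of a free Heyting algebra that moves at most one generator.
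\end{corollary}

\begin{proof}
The algebra $H[x]$ is generated by $x$ and $\iota(H)$. So $\mu(x)=A(x)$ for a formula $A$ with parameters interpreted in $\iota(H)$, and then $\mu^k(x)=A^k(x)$ for all $k$. By Theorem~\ref{thm:main}, $\mu^{n+4}$ and $\mu^{n+2}$ agree on the generators.
\end{proof}

For the second form, consider the category of finite posets $P$ having a greatest element $\rho$, with the order-preserving maps that send downsets to downsets. For a finite poset $L$, the presheaf $h_L$ assigns to $P$ the set of order-preserving maps $w:P\to L$, called \emph{evaluations}. Write $w_p$ for the restriction of $w$ to the downset of $p$. Put $w\sim_0w'$ if $w$ and $w'$ take the same value at the greatest elements of their domains. Put $w\sim_{b+1}w'$ if each $w_p$ is $\sim_b$-related to some $w'_{p'}$, and conversely. A natural transformation $\psi$ between such presheaves has \emph{b-index} $b$ if $w\sim_bw'$ implies $\psi(w)\sim_0\psi(w')$. Finally, $\two$ is the poset $\{1<0\}$, and $h_L\times h_\two$ is identified with $h_{L\times\two}$.

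\begin{corollary}
Let $\psi:h_L\times h_\two\to h_L\times h_\two$ be a natural transformation which has a b-index and commutes with the projection to $h_L$. Then $\psi^{N+2}=\psi^N$ for some $N\geq1$.
\end{corollary}

\begin{proof}
Write $\psi(v,u)=(v,\chi(v,u))$ and let $b$ be a b-index of $\psi$. We define $\chi$ by a formula, using the standard construction of characteristic formulae (cf.\ \cite{V96}). Take a parameter $y_l$ for each $l\in L$. An evaluation $w=(v,u)$ on $P$ interprets $y_l$ as $\{p\mid v(p)\leq l\}$ and $x$ as $u^{-1}(1)$ in the Heyting algebra of downsets of $P$. Say that $w$ \emph{forces} $B$ if $\rho$ lies in the value of $B$. Then $p$ lies in that value iff $w_p$ forces $B$.

Let $\Phi_0$ be the set of variables, and let $\Phi_{j+1}$ be the finite set of formulae
\[
\theta_{j,\Gamma}:=\bigwedge\Gamma\to\bigvee(\Phi_j\setminus\Gamma),\qquad\Gamma\subseteq\Phi_j .
\]
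Let $\Gamma_j(w)$ be the set of members of $\Phi_j$ forced by $w$. Then $w$ fails to force $\theta_{j,\Gamma}$ iff $\Gamma=\Gamma_j(w_p)$ for some $p$. It follows by induction on $j$ that $\Gamma_j(w)=\Gamma_j(w')$ implies $w\sim_jw'$.

Let $A$ be the conjunction of those $\theta_{b,\Gamma}$ for which $\Gamma=\Gamma_b(w')$ for some $w'$ with $\chi(w')(\rho)=0$. Since $b$ is a b-index, $w$ fails to force $A$ iff $\chi(w_p)(p)=0$ for some $p$. As $\chi$ is natural and $\chi(w)$ is order-preserving, this means $\chi(w)(\rho)=0$. Applying this to each $w_p$, we see that the value of $A$ under $w$ is $\chi(w)^{-1}(1)$. So, for fixed $P$ and $v$, the map $\psi$ acts on the downset $u^{-1}(1)$ as $f$ does. Since $A$ depends on neither $P$ nor $v$, Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Bounds for Indexes}\label{sec:bounds}

Call $C_i$ \emph{essential} if $C_i(\top/x)$ is not provable in $IPC$, and let $m\leq n$ be the number of essential $C_i$. The tests of the other $C_i$ are always $\top$.

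\begin{theorem}\label{thm:sharp}
The index of $A$ is at most $m+1$. For every value of $m$, some formula attains this bound.
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:main}, it is enough to assume that one of $a_{m+1},a_{m+3}$ is $\top$ and to show that both are. If $e=\top$, this follows from Proposition~\ref{prop:climb} with $k=m$.

Let $e\neq\top$. The element $e=A(\top)$ is obtained by $\wedge$ and $\vee$ from $\top$, $\bot$ and the $C_i(\top)$ with $C_i$ essential. So it is a finite join of meets $c$ of such $C_i(\top)$, and none of these meets is empty. In each $H/c$ we have $f(\top)=\top$, and the test of some essential $C_i$ is constantly $\top$. Proposition~\ref{prop:climb} with $k=m-1$ gives $c\leq a_m$. Hence $e\leq a_m$, and Lemma~\ref{lem:swap} applies to $z=a_m$.

For the second statement, take
\[
A:=\bigwedge_{i=1}^m\bigl(y_i\vee(y_i\to x)\bigr),
\]
in which only the $m$ parameters are essential. Interpret $y_i$ as $c_i$ in the chain $c_0<\dots<c_{m+1}=\top$. At $x=c_j$ the $i$-th conjunct is $\top$ if $i\leq j$, and $c_i$ otherwise. So $f(c_j)=c_{j+1}$ for $j\leq m$ and $f(\top)=\top$, whence $f^m(c_0)\neq f^{m+2}(c_0)$.
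\end{proof}

Examples showing that the index is unbounded go back to \cite[\S 2]{R84}, and we claim no novelty for this family.

\section{Conclusions and Open Problems}

Ghilardi and Santocanale asked whether a semantic approach could improve on their non-elementary bound \cite[\S 10]{GS19}. Algebraic semantics gives a linear one, which is optimal as a function of the number of essential subformulae. Ruitenburg's own count is finer than the size of $A$, so we do not claim to halve his bound for every formula.

Two questions from the literature are left untouched. The first is to decide which substitutions in several variables have only finitely many iterates \cite{GS19}. Our argument does not extend to them, because \eqref{eq:comp} compares an iterate with $\top$ in a single coordinate. The second is Litak's question whether Propositional Lax Logic has periodic sequences \cite{L24}. Both \eqref{eq:quot} and \eqref{eq:comp} remain valid for Heyting algebras with a nucleus, so what is missing there is a substitute for Lemma~\ref{lem:dich}.

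\end{document}
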